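\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title[Two double cosets suffice]{Two double cosets suffice for short factorizations of finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20D40, 20D06, 20F69, 05C25}
\keywords{double cosets, products of conjugates, diameter, entropy}

\begin{abstract}
Let $A$ be any non-trivial subgroup of a non-abelian finite simple group $G$. We prove that there are $x,y\in G$ such that $G$ is a product of $O(\log|G|/\log|A|)$ factors, each equal to $AxA$ or to $AyA$. The length is optimal up to an absolute constant, and two double cosets cannot in general be replaced by one. This strengthens the solution of the Liebeck--Nikolov--Shalev conjecture for subgroups, which gives no absolute bound on the number of different factors. For groups of Lie type, of any rank and over any finite field, $A$ may be any non-trivial symmetric subset containing the identity. Hence any subset of such a group can be extended by two elements to a generating set whose diameter is within a constant factor of the counting bound.
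\end{abstract}

\maketitle

\section{Introduction}

Cannon, Garonzi, Levy, Mar\'oti and Simion \cite{CGLMS} proved that every finite non-solvable group $G$ has a proper subgroup $A$ with a double coset whose square is $G$. They also showed that factorizations into $k$ double cosets of $A$ correspond to factorizations into $k+1$ conjugates of $A$. When $A$ is prescribed, counting forces $k+1\geq\log|G|/\log|A|$. Liebeck, Nikolov and Shalev conjectured that for simple $G$ this bound is attained up to a constant factor, first for subgroups \cite{LNS1} and then for subsets \cite{LNS2}. Their conjecture was proved by Gill, Lifshitz, Pyber and Szab\'o \cite{GLPS} for large sets, and by Lifshitz \cite{Lif} in general.

The factorization in \cite{CGLMS} repeats one double coset, whereas the proof in \cite{Lif} makes a new choice for every factor. We determine how many different double cosets are really needed. Throughout, simple groups are finite and non-abelian.

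\begin{theorem}\label{Th_sub}
There is an absolute constant $c$ with the following property. If $G$ is a simple group and $1<A\leq G$, then there are $x,y\in G$ such that
\[
G=(Ax_1A)(Ax_2A)\cdots(Ax_kA),\qquad x_i\in\{x,y\},\quad k\leq c\,\frac{\log|G|}{\log|A|}.
\]
\end{theorem}

The number two is best possible, even if inverses are allowed.

\begin{proposition}\label{Prop_one}
Let $G=\Alt(n)$ and $A=\langle(1\,2\,3)\rangle$. For large $n$ and every $x\in G$, the undirected Cayley graph of $G$ with respect to $A\cup\{x\}$ has diameter at least $c'n^{4/3}$, where $c'>0$ is absolute. In particular $G\neq(AxA)^k$ for $k=O(\log|G|)$.
\end{proposition}

In groups of Lie type the set $A$ need not be a subgroup.

\begin{theorem}\label{Th_set}
There is an absolute constant $c$ with the following property. Let $G$ be a simple group of Lie type, and let $A\subseteq G$ satisfy $1\in A=A^{-1}$ and $|A|\geq2$. Then there are $x,y\in G$ such that
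\[
G=Ax_1Ax_2\cdots Ax_k,\qquad x_i\in\{x,y\},\quad k\leq c\,\frac{\log|G|}{\log|A|}.
\]
\end{theorem}

Applying these theorems to $A\cup A^{-1}\cup\{1\}$, and counting words for the lower bound, gives the following.

\begin{corollary}\label{Coro_diam}
Let $A$ be a subgroup of a simple group $G$, or an arbitrary subset of a simple group $G$ of Lie type, with $|A|\geq 2$. Then there are $x,y\in G$ such that the Cayley graph of $G$ with respect to $A\cup\{x,y\}$ has diameter $\Theta(\log|G|/\log|A|)$, with absolute implied constants.
\end{corollary}

\begin{remark}
We do not know whether Theorem \ref{Th_set} holds for alternating groups, or whether one element suffices for groups of Lie type.
\end{remark}

The main case is that of unbounded rank. There we show that boundedly many auxiliary elements, each acting on a small part of the natural module or set, turn $A$ into a very large set at the optimal rate (Proposition \ref{Prop_key}). Since their supports are small, these elements can all be stored in a single element $y$ and retrieved with the help of $x$. The proof uses the classification of finite simple groups. Of the results in \cite{GLPS,Lif} it uses only the case of large sets.

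We close with the relation to other work. The Liebeck--Nikolov--Shalev conjecture was proved in bounded rank in \cite{GPSS}, and a near-optimal bound for groups of Lie type is due to Dona \cite{Dona}. Babai, Kantor and Lubotzky \cite{BKL} found generating sets of bounded size and diameter $O(\log|G|)$. Corollary \ref{Coro_diam} gains the full factor $\log|A|$ from a prescribed set $A$. Several devices below are borrowed. Accumulating conjugates by Horner's rule comes from \cite{BKL}, unipotent radicals are used for large sets in \cite{GLPS}, and our squaring of very small sets adapts an argument of \cite{GPSS}. The hashing in Section \ref{Sect_class} is the leftover hash lemma \cite{ILL}, applied to a block source in the sense of \cite{CG}. Exposing a random permutation along a trajectory goes back to \cite{BS}.

\section{Reduction to a block}\label{Sect_red}

Groups act on the right, $g^y=y^{-1}gy$ and $[g,y]=g^{-1}g^y$. We use the following known results, in which $S$ is a simple group.

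\begin{itemize}
\item[(A)] If $B\subseteq S$ and $|B|\geq|S|^\eta$ with $\eta>0$, then $S$ is a product of $O_\eta(1)$ conjugates of $B$ \cite[Theorem 1.3]{GLPS}.
\item[(B)] There is an absolute $C$ such that normal subsets $S_1,\dots,S_k$ of $S$ with $\prod|S_i|\geq|S|^C$ have product $S$ \cite{MP}.
\item[(C)] Every element of a finite quasisimple group is a product of two commutators \cite{LOST}.
\item[(D)] If $S$ is of Lie type and $W$ generates $S$, then $W^3=S$ or $|W^3|>|W|^{1+\eta}$, where $\eta>0$ depends only on the rank \cite{BGT,PS}.
\item[(E)] For every $1\neq a\in S$ there is $z$ with $\langle a,z\rangle=S$ \cite{GK}.
\end{itemize}

\begin{definition}
A set $B$ is \emph{built from $A$ and $T$ in $\ell$ steps} if it is contained in a single product of at most $\ell$ factors, each of which is $A$, $A^{-1}$, $\{t\}$ or $\{t^{-1}\}$ with $t\in T$. The members of $T$ are called \emph{auxiliary elements}.
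\end{definition}

Such constructions can be composed. The numbers of steps multiply, and the sets of auxiliary elements are joined.

From now on, unless stated otherwise, $G$ is either $\Alt(n)$ acting on a set $V$ of size $n$, or one of $\mathrm{SL}(V)$, $\mathrm{SU}(V)$, $\mathrm{Sp}(V)$, $\Omega(V)$ with $V=\F_q^n$. Thus $q$ is a square in the unitary case, and $n$ is even for orthogonal groups in characteristic $2$.

A \emph{block} $X$ is a subset in the alternating case, a subspace with a chosen complement in the linear case, and a non-degenerate subspace, with complement $X^\perp$, otherwise. Let $G(X)$ be the subgroup preserving $X$ and fixing its complement pointwise. A linear form \emph{lies in} $X$ if it vanishes on the complement. In a sum of blocks, each summand lies in the complements of the others. Put $\nu(g)=\operatorname{rank}(g-1)$. For alternating groups, read ``points'' for ``vectors and forms'' and ``size'' for ``dimension'', and let $\nu(g)$ be the number of moved points.

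Linear algebra, Witt's lemma and the order formulae (see \cite[Chapter 2]{KL}) give an absolute integer $\kappa$ such that the following hold whenever $n\geq\kappa d$.

\begin{itemize}
\item[(F1)] Any $d$ vectors and $d$ forms lie in a block $X$ of dimension at most $\kappa d$. They can be moved by $G$ into any block of dimension at least $\kappa d$. In the classical case $X$ can be chosen so that some element of $G(X)$ fixes no non-zero vector of $X$. (If there is a form, take $X$ hyperbolic and use a Levi subgroup.)
\item[(F2)] Elements $g_i$ with $\sum\nu(g_i)\leq d$ lie in a common $G(X)$ with $\dim X\leq\kappa d$.
\item[(F3)] In the classical case $\log_q|G(X)|$ is, up to $O(1)$, a quadratic polynomial in $\dim X$ depending only on the type.
\end{itemize}

\begin{lemma}\label{Lem_triple}
Let $X,Y,Z$ be blocks with $\dim Y\geq\kappa(\dim Z+1)$. Then
\[
G(X\oplus Y\oplus Z)=G(X\oplus Y)\,G(Y\oplus Z)\,G(X\oplus Y).
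\]
\end{lemma}

\begin{proof}
Fix a frame of $Z$, that is, a basis together with its dual basis, and let $g$ lie in the left side. By (F1), applied to the components in $X\oplus Y$ of the image of the frame, there is $h\in G(X\oplus Y)$ such that $gh$ maps the frame into $Y\oplus Z$. By Witt's lemma $ghh'$ fixes the frame for some $h'\in G(Y\oplus Z)$; the determinant and spinor norm can be corrected on $Y$. Hence $ghh'\in G(X\oplus Y)$.
\end{proof}

The next proposition is proved in Sections \ref{Sect_class} and \ref{Sect_alt}. It is essential that $r$, $K$ and $c_0$ do not depend on $\delta$.

\begin{proposition}\label{Prop_key}
There are absolute constants $r,K,c_0>0$ such that the following holds for every sufficiently small $\delta>0$ and all $n\geq n_0(\delta)$. Put $m=\lfloor\delta n\rfloor$. If $G$ is alternating, let $1<A\leq G$. If $G$ is classical, let $A\ni1$ be a set of at least two pairwise non-proportional elements of $G$.

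Then there are a block $X$ with $\dim X\leq Km$ and sets $T,B\subseteq G(X)$, with $|T|\leq r$, such that $B$ is built from $A$ and $T$ in $O_\delta(\log|G|/\log|A|)$ steps, and $|B|\geq m^{c_0m}$ or $|B|\geq q^{c_0m^2}$ respectively.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{Th_sub} and \ref{Th_set} for large $n$]
In the classical case, lift $A$ from $G/Z(G)$ to $G$, one preimage for each element. Let $N$ be a large odd constant, chosen below. Write
\[
V=V_0\oplus V_1\oplus\dots\oplus V_N,
\]
where $V_1,\dots,V_N$ are isometric blocks and $\dim V_0\leq2N+2$. Put $w=\kappa+2$ and $H=G(V_1\oplus\dots\oplus V_w)$.

Apply Proposition \ref{Prop_key} with $\delta=1/(2KN)$. By (F1) we may move the decomposition so that $G(X)\leq H$. Then $|B|\geq|H|^{c_1}$, where $c_1>0$ does not depend on $N$. By (A), some product $W$ of boundedly many $H$-conjugates of $B$ satisfies $WZ(H)=H$. By (C), $H=(W^{-1}W^{-1}WW)^2$. So $H$ is built from $A$ and a set $T'\subseteq H$ in $O_N(\log|G|/\log|A|)$ steps, and $|T'|$ is bounded independently of $N$.

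Let $p\geq5$ be a fixed prime. An element of $H$ of order $p$, which cyclically permutes $p$ isometric blocks of the largest possible dimension, has a centralizer of order at most $|H|^{2/p+o(1)}$. Its class in $H/Z(H)$ therefore has size at least $|H|^{1/2}$. Write each member of $T'$ as a product of two commutators, and apply (B) modulo $Z(H)$ to each entry of each commutator, using new primes every time. We obtain $y_1,\dots,y_R\in H$, of distinct bounded prime orders at least $5$, such that each member of $T'$ is a word of bounded length in them. Here $R$ is independent of $N$. We now fix $N\geq(R+1)w$, so large that $\delta$ is admissible in Proposition \ref{Prop_key}.

Let $x$ have order $N$ and permute $V_1,\dots,V_N$ cyclically. Let $y_0$, with $y_0^3=1$, cyclically permute $V_0$ and copies of $V_0$ in $V_1$ and $V_2$, and fix their complement. Both are even permutations of isometric blocks, so they lie in $G$. Put
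\[
y=y_0\prod_{j=1}^{R}y_j^{\,x^{jw}}.
\]
The factors commute and have coprime orders, so each is a power of $y$. As $x$ and $y$ have bounded orders, $x^{-1}$, $y_0^{\pm1}$ and all $t^{\pm1}$ with $t\in T'$ are positive words of bounded length in $x,y$.

By Lemma \ref{Lem_triple} and induction, $H_1=G(V_1\oplus\dots\oplus V_N)$ is a product of boundedly many subgroups $H^{x^i}$. Moreover $y_0$ conjugates $G(V_3\oplus\dots\oplus V_N\oplus V_0)$ into $H_1$. One more application of the lemma shows that $G$ is built from $H$ and $\{x,y_0\}$ in boundedly many steps.

In the simple group we have $1\in A=A^{-1}$. So the simple group is a product of $O(\log|G|/\log|A|)$ factors $A$, $\{x\}$, $\{y\}$. Replace these by the larger sets $(Ax)^N$, $Ax$, $Ay$ respectively.
\end{proof}

\section{Groups of bounded rank}

If $z\in\mathrm{GL}(V)$ and $X$ is a block, let $z_X\colon X\to X$ be $z$ followed by the projection onto $X$. The following lemma is also needed in Section \ref{Sect_class}.

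\begin{lemma}\label{Lem_free}
For every $d$ there is $\varepsilon>0$ with the following property. Suppose that either
\begin{itemize}
\item[(a)] $H$ is a simple group of Lie type of rank at most $d$, and $X=V$ is a non-trivial composition factor of the adjoint module of the associated adjoint algebraic group; or
\item[(b)] $H=G(X)$, where $G$ is classical and $10\leq\dim X\leq d$.
\end{itemize}
Let $1\in A\subseteq\mathrm{GL}(V)$, $|A|\geq2$, and suppose that $(ab^{-1})_X$ is non-scalar for all distinct $a,b\in A$. If $|A|^j\leq|H|^\varepsilon$, then for some $x\in H$ the $|A|^j$ products $xa_1\cdots xa_j$, with $a_i\in A$, are pairwise non-proportional.
\end{lemma}

\begin{proof}
Let $\mathbf H$ be the associated connected algebraic group, and extend scalars. We first show that two different words are not proportional for all $x\in\mathbf H$. Suppose that they are. After cancelling, we may assume that their last letters $a,b$ differ.

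A regular dominant cocharacter shows that the closure of the set of scalar multiples of $\mathbf H$ contains the rank one projection $P$ onto the highest weight line $\langle v\rangle$ of $X$. So the words are also proportional at $x=h'Ph$, for all $h,h'\in\mathbf H$. Since $X$ is irreducible and $e_X\neq0$ for $e\in A$, we have $Pheh'P\neq0$ for generic $h,h'$ and all $e\in A$. The two words are then non-zero multiples of $h'Pha$ and $h'Phb$. Thus a generic $vh$ is an eigenvector of $(ab^{-1})_X$. The orbit of $v$ is an irreducible variety spanning $X$, so $(ab^{-1})_X$ is scalar, a contradiction.

Hence each pair of words is proportional only on a hypersurface section of $\mathbf H$ of degree $O_d(j)$, given by a $2\times2$ minor. Put $q_0=|H|^{1/\dim\mathbf H}$. The finite group of fixed points of the Steinberg endomorphism contains $H$, and is cut out in $\mathbf H$ by equations of degree $O_d(q_0)$. This includes the Suzuki and Ree groups. By B\'ezout's theorem the section contains $O_d(jq_0^{\dim\mathbf H-1})$ points of $H$. So a suitable $x$ exists once $j|A|^{2j}/q_0$ is small in terms of $d$. For small $\varepsilon$ this follows from $2\leq|A|^j\leq|H|^\varepsilon$.
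\end{proof}

\begin{proof}[Proof of Theorems \ref{Th_sub} and \ref{Th_set} in the remaining cases]
Now $G$ is simple, and has bounded order or is of Lie type and bounded rank. Choose $1\neq a\in A$.

In the first case take $x$ with $\langle a,x\rangle=G$, by (E). The sets $A^{x^i}$ generate a non-trivial normal subgroup, so they generate $G$. The set $(Ax)^{|G|}$ contains all of them, and therefore $(Ax)^{|G|^2}=G$.

In the second case apply Lemma \ref{Lem_free}(a) with $j\geq0$ maximal. By (E) there is $y$ with $\langle a,x^jy\rangle=G$. The set $W=A(xA)^jy$ contains $x^jy$ and $ax^jy$, so it generates $G$. Also $|W|\geq|G|^{\varepsilon/2}$. By (D), a bounded power of $W$ equals $G$.
\end{proof}

\section{Classical groups}\label{Sect_class}

We write $\Ent$ for Shannon entropy. In this section logarithms and entropies are to base $q$.

\begin{proof}[Proof of Proposition \ref{Prop_key} for classical groups]
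We use an absolutely bounded number of auxiliary elements, each with $\nu=O(m)$, and the final set lies in some $G(Y)$ with $\dim Y=O(m)$. The block required in the proposition then exists by (F1) and (F2). Fix a large absolute integer $D$.

\smallskip
\emph{Step 1: we may assume that $h=\log|A|$ satisfies $D^4\leq h\leq m^2$.} The upper bound is achieved by discarding elements, at the cost of a factor $O_\delta(1)$. Suppose that $h<D^4$.

Let $z$ be non-scalar. Choose a random $v\in V$, and then a random form $f$ with $f(v)=0$. At most $q^{n-1}+q$ vectors lie in eigenspaces of $z$. So $f(vz)=0$ has probability at most
\[
1-(1-q^{-1}-q^{1-n})(1-q^{-1})\leq q^{-1/3}.
\]
If $f(vz)\neq0$, then $z_X$ is non-scalar for every block $X$ containing $v$ and $f$. Now let $A_1$ be any set of at most $q^{D^4}$ pairwise non-proportional elements. Taking $7D^4$ pairs $(v,f)$, we find a block $X$ of bounded dimension such that $(ab^{-1})_X$ is non-scalar for all distinct $a,b\in A_1$. We may enlarge $X$ freely.

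Applying this to $A$ and using Lemma \ref{Lem_free}(b), we build in $O(1+1/h)$ steps a set $A_1$ of at least $q^\varepsilon$ pairwise non-proportional elements.

If $|A_1|<q^{D^4}$, take a block $X$ as above for $A_1$, and consider $g\in G(X)$. An equation $agb=\mu a'gb'$, with $\mu$ scalar and $b\neq b'$, prescribes $g(b'b^{-1})_Xg^{-1}$. It therefore confines $g$ to a coset of a proper subgroup of $G(X)$. Such a subgroup has index at least $q^{c\dim X}$ for an absolute $c>0$ (see \cite[Chapter 5]{KL}), and there are at most $q^{4D^4+1}$ equations. So, if $\dim X$ is a large enough constant, some set $A_1gA_1$ consists of $|A_1|^2$ pairwise non-proportional elements. Boundedly many repetitions give a set of size at least $q^{D^4}$, built in $O(1/h)$ steps. We replace $A$ by this set.

\smallskip
\emph{Step 2: elements of small rank.} Put $k=\lfloor\sqrt h/D^2\rfloor\geq1$. We build in three steps a set $B$, and find an integer $1\leq s\leq Dk$, such that
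\begin{equation}\label{Eq_rank}
\nu(b)\leq s\ \ (b\in B),\qquad \log|B|\geq\max(D's^2,\ h/4D^4),
\end{equation}
where $D'\to\infty$ as $D\to\infty$.

If $AA^{-1}$ has at least $q^{h/2}$ elements with $\nu\leq Dk$, take these elements and $s=Dk$. Otherwise two random elements of $A$ agree on $k$ random vectors with probability at most $q^{-h/2}+q^{-Dk^2}\leq2q^{-Dk^2}$. So some $k$-tuple has at least $q^{Dk^2-1}$ images under $A$. By (F1) there is $t$ such that $V(t-1)$ contains the tuple and has dimension at most $s=\kappa k$. The conjugate $t^a$ determines the subspace $V(t-1)a$, and hence determines the image of the tuple up to $q^{\kappa k^2}$ possibilities. Thus $B=\{t^a:a\in A\}$ has $\log|B|\geq(D-\kappa-1)k^2$, which gives (\ref{Eq_rank}).

\smallskip
\emph{Step 3: a large set of tuples.} An isometry $b$ with $\nu(b)\leq s$ is determined by $V(b-1)$ up to $q^{s^2}$ possibilities. In the linear case the same holds for the pair formed by the image and the kernel of $b-1$, and the inverse transpose automorphism interchanges their roles. Applying this automorphism if necessary, we may pass to at least $|B|^{1/2}q^{-s^2}$ elements of $B$ whose spaces $V(b-1)$ are distinct.

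Put $\rho=2s$. Let $E\oplus E'$ be a block, where $E=\langle e_1,\dots,e_\rho\rangle$ and $E'$ are totally singular and dual to each other. In the linear case put $E'=0$. Let $U$ be the complement of this block.

Each $b\in B$ has a conjugate in some $G(X)$, where $X$ is a block in $U$ of dimension at most $\kappa s$. Let $X'$ be the complement of $X$. Counting images of a frame of $X$, we see that a random conjugate of $b$ lies in $G(U)$ with probability at least
\[
\frac{|G(U):G(U\cap X')|}{|G:G(X')|}=q^{-O(s^2)},
\]
by (F3). So we can position $E\oplus E'$ such that a proportion $q^{-O(s^2)}$ of $B$ lies in $G(U)$. Discard the other elements.

For a random $u\in U^\rho$, the entries of $u(b-1)$ span $V(b-1)$ with probability at least $1/2$. Hence, for some $u$, the set $S=\{ub:b\in B\}\subseteq U^\rho$ has size at least $|B|/2$. By (\ref{Eq_rank}), if $D$ is large then $h_1=\log|S|$ satisfies
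\begin{equation}\label{Eq_h1}
h_1\geq\max(100\rho^2,\ h/12D^4),\qquad\text{and also}\quad \rho\leq m/4.
\end{equation}

\smallskip
\emph{Step 4: hashing.} View $S$ as a tree of prefixes, of depth $\rho$. Work from the last level to the first. At each level, sort the vertices by the integer part of the logarithm of their number of children, retain the class with most children, and trim. This loses a factor at most $q(h_1+1)$ per level. We obtain a subtree in which every prefix of length $j-1$ has exactly $q^{d_j}$ children, where the integers $0\le d_j\leq n$ satisfy
\[
\textstyle\sum_j d_j\geq h_1-\rho\,(1+\log_2(h_1+1))\geq h_1/2 .
\]
Let $\xi$ be a uniformly random leaf of this subtree. Put $d_j'=\min(d_j,m)$. By (\ref{Eq_h1}), $\sum d_j'\geq\max(4\rho,\ mh_1/2n)$.

Let $\pi\colon U\to\F_q^m$ be a random linear map. Given $\xi_1,\dots,\xi_{j-1}$, the first $d_j'$ coordinates of $\xi_j\pi$ have expected collision probability at most $2q^{-d_j'}$. Their expected entropy is therefore at least $d_j'-1$. Fix $\pi$ for which the sum of these conditional entropies is at least $\sum d_j'-\rho$.

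Regard $\xi\pi$ as a random $\rho\times m$ matrix, and order its cells lexicographically. Let $\Gamma$ be the set of cells whose entry has entropy at least $1/2$ conditionally on all earlier entries. By the chain rule, at most $2\rho$ of the cells $(j,i)$ with $i\leq d_j'$ lie outside $\Gamma$. Hence
\begin{equation}\label{Eq_Gamma}
c_\delta h\leq|\Gamma|\leq m^2
\end{equation}
for some $c_\delta>0$.

\smallskip
\emph{Step 5: realizing the matrices in $G$.} Let $Q$ be the unipotent radical of the stabilizer of $E'$, or of $U$ in the linear case. For $g\in Q$ write $e_ig\in e_i+u_i+E'$ with $u_i\in U$. The map $\varphi(g)=(u_1,\dots,u_\rho)$ is a surjective $G(U)$-equivariant homomorphism $Q\to U^\rho$, and $\nu(g)\leq2\rho$. The element $g$ fixes every vector of $U$ orthogonal to all the $u_i$, and all of $U$ in the linear case.

By (F1) there are a block $X$ in $U$, of dimension $O(m)$ and containing the coordinate forms of $\pi$, and $z_1\in G(X)$ with $z_1-1$ invertible on $X$. Then $\pi=(z_1-1)\pi'$ for a linear map $\pi'\colon X\to\F_q^m$.

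Choose a prime $p$ with $2m\leq p\leq4m$. In the complement of $X$ in $U$ choose a block $F\oplus F'$, of the same kind as $E\oplus E'$, with $\dim F=p$. Identify $\F_q^m$ with the span of the first $m$ basis vectors of $F$. There is $z_2\in G(X\oplus F\oplus F')$ with $vz_2=v+v\pi'$ for $v\in X$, namely an element of the unipotent radical of the stabilizer of $F$. Choose $g\in Q$ with $\varphi(g)=u$. The set
\[
B_1=\{[[g^b,z_1],z_2]:b\in B\}
\]
is built in boundedly many steps, and $\varphi(B_1)=S(z_1-1)(z_2-1)=S\pi$.

Enlarge $E\oplus E'$, inside the complement of $F\oplus F'$, until $\dim E=p$, and redefine $Q$ and $\varphi$ accordingly. Put $Y=E\oplus E'\oplus F\oplus F'$ and $M=\varphi^{-1}(F^p)\leq G(Y)$. Then $B_1\subseteq M$, and $\varphi$ maps $M$ onto the additive group of $p\times p$ matrices. The matrices in $\varphi(B_1)$ are those of $S\pi$, padded with zeros. Cyclic permutations of the bases of $E$ and of $F$, extended dually, form a subgroup $\mathbb Z_p^2$ of $G(Y)$. It normalizes $M$ and translates the cells of the matrices.

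\smallskip
\emph{Step 6: adding translates.} Put $l=\lfloor p/(2\sqrt{|\Gamma|})\rfloor\geq1$, so that $p^2/16\leq l^2|\Gamma|\leq p^2/4$. For random $\alpha,\beta,\gamma\in\mathbb Z_p^2$, the $l^2$ points
\[
z=\gamma+i\alpha+j\beta\qquad(0\leq i,j<l)
\]
are uniform and pairwise independent. Call $z$ \emph{good} if $z\in\{0,\dots,p-m\}^2$, which has probability at least $1/4$. By inclusion and exclusion, the union of the sets $\Gamma+z$ over good $z$ has expected size at least
\[
\frac{l^2|\Gamma|}{4}-\frac{l^4|\Gamma|^2}{2p^2}\geq\frac{p^2}{128}.
\]
Fix $\alpha,\beta,\gamma$ attaining this bound.

Run through the $l^2$ points along a path with steps $\pm\alpha$ and $\beta$, and let $B_2\subseteq M$ be the product of the conjugates $B_1^z$ at the good points. The conjugating elements telescope. So $B_2$ is built from $B_1$ and $\{\alpha,\beta,\gamma\}$ in $O(l^2)$ steps, and $l^2=O_\delta(n^2/h)$ by (\ref{Eq_Gamma}).

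For each good point take an independent copy of $\xi\pi$, translated by $z$, and let $\Sigma$ be the sum of these matrices. Then $\Sigma$ takes values in $\varphi(B_2)$. A good translation preserves the order of the cells of $\xi\pi$. Consider a cell in $\Gamma+z$. The entry of $\Sigma$ there has entropy at least $1/2$, even conditionally on the other summands and on the earlier entries of the summand belonging to $z$. By the chain rule,
\[
\log|B_2|\geq\Ent(\Sigma)\geq p^2/256\geq m^2/64.\qedhere
\]
\end{proof}

\section{Alternating groups}\label{Sect_alt}

Logarithms and entropies are now natural. We need a growth estimate for a random conjugator. It is related to the results of \cite{Lif} on alternating groups, but has a form that can be averaged over conditional distributions.

\begin{lemma}\label{Lem_ent}
Let $Z,Y,\sigma$ be independent random elements of $\Sym(u)$, $u\geq2$, with $\sigma$ uniform. Then
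\[
\Ent(Z\sigma Y\mid\sigma)\geq\Ent(Z)+\frac1{64}\Big(1-\frac{8\,\Ent(Z)}{u\log u}\Big)\Ent(Y)-O(u).
\]
\end{lemma}

\begin{proof}
Consider maps from a fixed subset of $\{1,\dots,u\}$ to $\{1,\dots,u\}$. Call a set $\mathcal D$ of such maps a \emph{code} if distinct members differ in at least $8\log|\mathcal D|/\log u$ places. We claim that any distribution on these maps, of entropy $\eta$, is a mixture of uniform distributions on codes with
\[
\E\log|\mathcal D|\geq\eta/64-O(u).
\]

The distribution is a mixture of uniform distributions on its upper level sets $R$. If $i$ is the position of a sample in order of decreasing probability, then Gibbs' inequality gives $\E\log|R|\geq\E\log i\geq\eta-O(\log u)$. A ball of radius $\lfloor\log|R|/(4\log u)\rfloor$ has at most $|R|^{1/2}$ elements. So we can greedily partition at least half of $R$ into codes of size $\lfloor|R|^{1/32}\rfloor$. Splitting the rest into singletons proves the claim.

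Put $f=Z^{-1}$ and $P=Z\sigma Y$. A restriction $f|_U$ is understood to record its domain. Among all random sets $U$ coupled with $Z$, choose one minimizing
\[
\Ent(f|_U)-\tfrac18\,\E|U|\log u,
\]
and take $(Z,U)$ independent of $(Y,\sigma)$. Comparison with the full set gives $\E|U|\geq u-8\,\Ent(Z)/\log u$.

The set $U'=U\sigma$ is independent of $Y$, and uniform given its size. By Shearer's inequality, $\Ent(Y|_{U'}\mid U')\geq\Ent(Y)\,\E|U|/u$. Using the claim and fresh randomness, choose a random code $\mathcal D$, depending only on $Y|_{U'}$, such that $Y|_{U'}$ is uniform on $\mathcal D$ given $(U',\mathcal D)$, and
\begin{equation}\label{Eq_code}
\E\log|\mathcal D|\geq\frac1{64}\Big(1-\frac{8\,\Ent(Z)}{u\log u}\Big)\Ent(Y)-O(u).
\end{equation}

Let $(Z',Y')$ be a conditionally independent copy of $(Z,Y)$ given $(P,\sigma,U,\mathcal D)$, and put $f'=Z'^{-1}$. Then $fP=\sigma Y$ and $f'P=\sigma Y'$. Let $S$ be the set of points of $U$ where $f$ and $f'$ differ. Then $S\sigma$ is the set of points of $U'$ where $Y$ and $Y'$ differ. Put $\mu=\E|S|\log u$ and $\mathcal E=(Z,Y,U,U',\mathcal D)$.

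The pair $(Z',U)$ has the same law as $(Z,U)$. Minimality therefore gives $\Ent(f'|_U)-\Ent(f'|_{U\setminus S})\leq\mu/8$. Now $f'|_{U\setminus S}$ is determined by $\mathcal E$ and $S$, and $\Ent(S)\leq u$. This gives the first of the following bounds, and the definition of a code gives the second:
\begin{equation}\label{Eq_upper}
\Ent(f'|_U\mid\mathcal E)\leq\mu/8+O(u),\qquad \Ent(Y'|_{U'}\mid\mathcal E)\leq\mu/8+O(1).
\end{equation}

Given $\mathcal E$, the permutation $\sigma$ is uniform subject to $U\sigma=U'$. Hence $\Ent(\sigma\mid\mathcal E)\geq u\log u-O(u)$. On the other hand, for $i\in S$ the point $i^*=if'f^{-1}$ satisfies
\[
i^*\sigma=i\sigma Y'Y^{-1}.
\]
The map $i\mapsto i^*$ is injective and has no fixed point, so its graph on $\{1,\dots,u\}$ has at most $u-|S|/2$ components. Thus $\mathcal E$, $f'|_U$ and $Y'|_{U'}$ leave at most $u^{u-|S|/2}$ possibilities for $\sigma$. With (\ref{Eq_upper}) this yields $\mu/2\leq\mu/4+O(u)$, so $\mu=O(u)$.

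By conditional independence, $\Ent(Y|_{U'}\mid P,\sigma,U,\mathcal D)\leq\Ent(Y'|_{U'}\mid\mathcal E)=O(u)$. Writing $\mathsf I$ for mutual information, we obtain
\begin{align*}
\Ent(P\mid\sigma)&\geq\Ent(P\mid Y,\sigma,U,\mathcal D)+\mathsf I(Y;P\mid\sigma,U,\mathcal D)\\
&\geq\Ent(Z\mid U)+\E\log|\mathcal D|-O(u).
\end{align*}
Since $\Ent(U)\leq u$, the lemma follows from (\ref{Eq_code}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop_key} for alternating groups]
Put $L=\log m$. Call a set $B$ \emph{efficient} if it is built from $A$ and an absolutely bounded number of auxiliary elements in $O_\delta(\log|B|/\log|A|)$ steps.

\smallskip
\emph{Step 1: a set of cycles.} We find an odd $k$ with $3\leq k\leq m$, a $k$-cycle $t$ and an $m$-set $\Delta$ such that the set $\mathcal C$ of $A$-conjugates of $t$ supported in $\Delta$ satisfies
\begin{equation}\label{Eq_cycles}
\log|\mathcal C|\geq c_\delta\max(k,\log|A|).
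\end{equation}
In particular $\mathcal C$ is efficient.

Put $\Lambda=(4n/m)^4$. If $|A|<\Lambda^6$, take a $3$-cycle not centralized by $A$, and let $\Delta$ contain the supports of two of its conjugates.

Otherwise choose a base $p_1,\dots,p_b$ for $A$ greedily, with $p_i$ in a largest orbit of the stabilizer of the earlier points. The sizes of these orbits satisfy $o_1\geq\dots\geq o_b\geq2$ and $\prod o_i=|A|$. Let $j$ be the number of $o_i$ exceeding $\Lambda$. Note that a $k$-cycle determines the tuple of its points up to $k$ rotations.

Suppose that $o_1\cdots o_j<|A|^{1/2}$. Then $b-j\geq\log|A|/(2\log\Lambda)\geq3$. Let $k$ be the largest odd integer not exceeding $\min(b-j,m/\Lambda)$, and put $t=(p_{j+1}\,\dots\,p_{j+k})$. Under the stabilizer of $p_1,\dots,p_j$ it has at least $2^k/k$ conjugates. They are supported in a union of at most $k$ orbits, each of size at most $\Lambda$. Since $b\leq n$, this gives (\ref{Eq_cycles}).

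Suppose instead that $o_1\cdots o_j\geq|A|^{1/2}$. Put $k_0=\min(j,\lfloor m/4\rfloor)$ and $o=o_1\cdots o_{k_0}$. Then $o\geq\max(\Lambda^{k_0},|A|^{\delta/10})$. Extend $p_1,\dots,p_{k_0}$ by at most two points to a cycle $t$ of odd length $k\geq3$. It has at least $o/k$ conjugates under $A$. A random $m$-set contains a given $k$-set with probability at least $(m/2n)^k$. As $k\leq 3k_0$, some $\Delta$ gives $|\mathcal C|\geq o\Lambda^{-k/4}\geq o^{1/4}$. Again (\ref{Eq_cycles}) follows.

From now on we work in $\Sym(\Delta)=\Sym(m)\leq\Sym(4m)$. We embed $\Sym(4m)$ in $\Alt(4m+2)$ by letting odd permutations interchange the last two points. This does not affect $\mathcal C$. So $t$, all later auxiliary elements and all later sets are supported on at most $5m+2$ points.

\smallskip
\emph{Step 2: an efficient set with $\log|B|\geq m/L^3$.} We may assume that $\log|\mathcal C|<m/L^2$. Call $\mathcal C$ \emph{small} if $|\mathcal C|<m^2$. In that case discard elements until $|\mathcal C|\leq m^{1/4}$, which preserves (\ref{Eq_cycles}) with a smaller $c_\delta$. Put $h=\log|\mathcal C|$ and $\ell=\lceil m/(hL^2)\rceil$.

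Identify $\Delta$ with $\mathbb Z_m$ by a random bijection, and let $x$ be translation by $1$. If $c^{x^i}=c'$ with $c,c'\in\mathcal C$ and $0<i<m$, then a fixed pair of consecutive points of $c$ has the same difference as some other ordered pair of consecutive points of $c'$. For small $\mathcal C$, the probability that this happens for some $c,c'$ is $O(k|\mathcal C|^2/m)=o(1)$.

Let $c_1,\dots,c_\ell$ be independent and uniform in $\mathcal C$. Put $g_i=c_i^{x^i}$ and $P=g_1\cdots g_\ell$. Call a point \emph{shared} if it is moved by more than one $g_i$. Let $\mathcal L$ list all tuples $(i,v,vg_i^{-1},vg_i)$ for which $v$ is shared and moved by $g_i$. Its expected length is at most $\ell^2k^2/(m-1)$. Fix a bijection for which the expected length is at most twice this and, for small $\mathcal C$, the event of the last paragraph does not occur. Since $k=O_\delta(h)$,
\[
\Ent(\mathcal L)=O\big(L(1+\ell^2k^2/m)\big)=o(\ell h).
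\]

Let $v$ be moved by $g_i$ and not shared. Either $vg_i$ is shared, and then $\mathcal L$ records it, or $vg_i=vP$. Therefore $P$ and $\mathcal L$ determine the multiset of cycles $\{g_1,\dots,g_\ell\}$. For small $\mathcal C$ each cycle determines its index. Otherwise the indices carry entropy at most $\ell L\leq\ell h/2$. In both cases
\[
\Ent(P)\geq\ell h/3\geq m/L^3.
\]
The set of values of $P$ is built from $\mathcal C$ and $x$ in $O(\ell)$ steps, so it is efficient.

\smallskip
\emph{Step 3: an efficient set with $\log|B|\geq mL^{1/2}$.} Let $B\subseteq\Sym(m)$ be efficient, with $h=\log|B|$ between $m/L^3$ and $mL^{1/2}$. Put $d=\lceil h/L^{2/3}\rceil$.

Suppose first that $B^{-1}B$ has at least $e^{h/2}$ elements moving fewer than $d$ points. A random $2d$-set contains the support of such an element with probability at least $(d/m)^d=e^{-o(h)}$. So $e^{h/3}$ of them are supported in one $2d$-set. Choose a permutation whose first $\ell=\lfloor m/2d\rfloor$ powers move this set to disjoint positions. The product of the corresponding conjugates is efficient, and the logarithm of its size is at least $\ell h/3\geq mL^{1/2}$.

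Otherwise $B$ has a subset $B_0$ of size at least $e^{h/2}$, any two members of which differ at $d$ or more points. Put $\ell=\lfloor L^{1/7}\rfloor$. We show that for some $x$ all the products $b_1x\cdots b_\ell x$ with $b_i\in B_0$ are distinct. They then form an efficient set, and $h$ has been multiplied by at least $\ell/2$. At most $25$ repetitions complete the step.

Choose $x$ at random, exposing its values only as they are needed. At most $d$ values will be exposed. Consider the trajectory of a point under one of these words, and suppose that its first application of $x$ is at an unexposed point. We claim that it is at a prescribed point at a prescribed later moment with probability at most $\ell^2/(m-d)$.

Indeed, consider the last exposure before that moment, say of $x$ at $p$. From the new value, using only values exposed earlier, the trajectory must either reach the prescribed point at the prescribed moment, or return to $p$ at a later application of $x$. By injectivity at most $\ell$ new values have this property. There are at most $\ell$ possible times for the last exposure, and the claim follows.

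Now take two different words. After cancelling, assume that their first letters $b,b'$ differ. Choose $v$ such that $vb\neq vb'$ and $x$ is unexposed at both of these points. Follow $v$ under the second word, and then under the first. By the claim, the second word exposes $x$ at $vb$ with probability at most $\ell^3/(m-d)$. If it does not, then the two images of $v$ agree with probability at most $\ell^2/(m-d)$. So they agree with probability at most $m^{-1/2}$.

This test exposes at most $2\ell$ values, so it can be performed $\lfloor d/4\ell\rfloor$ times. Hence the two words are equal with probability at most
\[
\exp\big(-hL^{1/3}/(10\ell)\big)<e^{-2\ell h}.
\]
There are at most $e^{2\ell h}$ pairs of words, so a suitable $x$ exists.

\smallskip
\emph{Step 4: the final set.} Let $B$ be efficient with $h=\log|B|\geq mL^{1/2}$. Put $s=\lceil mL/h\rceil$ and $u=\lceil m/s\rceil$. Then $s\leq2L^{1/2}$ and $h\geq\frac12u\log u$. Adding fixed points, divide the domain into $s$ parts of size $u$. The set $BB^{-1}$ has at least $|B|s^{-su}\geq e^{h/2}$ elements preserving every part. Let $Y=(Y^1,\dots,Y^s)\in\Sym(u)^s$ be uniform on these elements, and put
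\[
h_b=\Ent(Y^b\mid Y^{b+1},\dots,Y^s),\qquad\text{so that}\quad\textstyle\sum_b h_b\geq h/2.
\]

Add $2s$ further parts, fixed pointwise by $Y$. Number all the parts $2-s,\dots,2s+1$, the original ones being $1,\dots,s$. Together they have at most $4m$ points. Let $\sigma=(\sigma_1,\dots,\sigma_s)$ be uniform in $\Sym(u)^s$. Let $x$ map each part $b$ to the cyclically next part, by $\sigma_b$ if $1\leq b\leq s$ and by the identity otherwise.

Take independent copies $Y_1,\dots,Y_{2s}$ of $Y$, and put $P=Y_1x\cdots Y_{2s}x$. For $1\leq j\leq s$, the restriction of $P$ to part $2-j$ is
\[
P_j=Y_j^1\,\sigma_1\,Y_{j+1}^2\,\sigma_2\cdots Y_{j+s-1}^s\,\sigma_s.
\]
Fix $j$, and let $\mathcal F$ be the family of all $Y_i^b$ with $b>i-j+1$. Together with $\sigma$, it determines $P_1,\dots,P_{j-1}$. Given $\mathcal F$, the factors of $P_j$ are independent. Their conditional laws depend on independent parts of $\mathcal F$, and $\Ent(Y_{j+b-1}^b\mid\mathcal F)=h_b$.

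Let $a_b$ be the entropy of $Y_j^1\sigma_1\cdots Y_{j+b-1}^b$ given $(\mathcal F,\sigma)$. Then $a_1=h_1$ and $a_{b+1}\geq a_b$. Applying Lemma \ref{Lem_ent} conditionally and averaging, we get
\[
a_{b+1}\geq a_b+\frac1{64}\Big(1-\frac{8a_b}{u\log u}\Big)h_{b+1}-O(u).
\]
So either $a_s\geq u\log u/16$, or $a_s\geq h/256-O(su)$. Since $su=o(h)$, in both cases $a_s\geq u\log u/1000$. By the chain rule,
\[
\Ent(P\mid\sigma)\geq\sum_{j=1}^s\Ent(P_j\mid P_1,\dots,P_{j-1},\sigma)\geq\frac{m\log m}{2000}.
\]
Hence, for some $\sigma$, the set of values of $P$ has size at least $m^{m/2000}$. It is built from $B$ and $x$ in $O(s)=O(mL/h)$ steps, and so from $A$ in $O_\delta(\log|G|/\log|A|)$ steps.
\end{proof}

\section{One double coset does not suffice}

\begin{proof}[Proof of Proposition \ref{Prop_one}]
We may assume that the diameter $k$ is at most $n^2$. Then $\langle A,x\rangle=G$, so every cycle of $x$ meets $\{1,2,3\}$. These three points cut the cycles into three arcs, of lengths $n_1,n_2,n_3$. Each point is uniquely of the form $jx^i$ with $j\in\{1,2,3\}$ and $0\leq i<n_j$. Call $i$ its \emph{offset}.

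The elements of $A$ preserve offsets. The letter $x^{\pm1}$ changes every offset by $\pm1$, except at three points, where the changes are $\pm(1-n_j)$. Consider a word of length at most $k$ in which $x$ has exponent sum $e$. It changes the offset of each point $v$ by $e-\sum_jc_j(v)n_j$, where the integers $c_j(v)$ satisfy $\sum_{v,j}|c_j(v)|\leq3k$.

At least half of the points $v$ have $\sum_j|c_j(v)|\leq6k/n$. Given $e$, each of these has at most $3(12k/n+1)^3$ possible images. Therefore
\[
\frac{n!}{2}\leq(2k+1)\,2^n\,\big(3(12k/n+1)^3\big)^{\lceil n/2\rceil}\,n^{\lfloor n/2\rfloor}.
\]
Taking $n$-th roots gives $n^{1/2}=O\big((k/n+1)^{3/2}\big)$, as required.
\end{proof}

\end{document}
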